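# Explicit gravitational shockwaves on rotating black holes in all dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct the exact shockwave of a massless particle on the horizon of the general nonextremal Kerr–(anti-)de Sitter black hole and solve for its profile. The dimension $D\ge4$, the angular momenta and the position of the particle are arbitrary, and in $D=4$ the hole may be charged. The shockwave operator is the scalar wave operator acting on functions of boost weight $-1$, so it separates into copies of one ordinary differential equation. We write its Green's function as a sum over spherical harmonics of absolutely convergent integrals, over imaginary separation constants, of products of solutions of that equation. In four and five dimensions no integral is needed. For Kerr–Newman the answer is a Fourier series of spheroidal wave functions, which solves the equation left open by BenTov and Swearngin.

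## 1 Motivation

A massless particle on a black hole horizon delays every light ray that crosses the horizon. This delay is the input to 't Hooft's black hole S-matrix [1] and to holographic calculations of out-of-time-order correlators [2]. Both applications need its dependence on angle, which is the Green's function of an elliptic operator.

Dray and 't Hooft [3] found that function for Schwarzschild, and Sfetsos [4] treated other static backgrounds. BenTov and Swearngin [5] extended the geometry to Kerr–Newman. Their main result is the operator, and they left its Green's function open.

Later work went further in special cases. BenTov [6] and Blake and Davison [7] obtained the operator for four-dimensional Kerr–AdS, and Ref. [7] solved it for slow rotation with the particle on the equator. Huber [8] gave a power series for a particle at the pole of Kerr–Newman, starting from a reduced equation that differs from the one found in Ref. [7] and below. In five dimensions the problem has been solved for equal angular momenta, where the horizon is homogeneous [9, 10]. We know of no earlier solution for an off-axis particle on Kerr at finite spin, or for generic spins in higher dimensions.

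Here we treat the whole family. The operator is Eq. (4.3), the separated equation is Eq. (5.5), and the solution is Eq. (6.5). Readers interested only in Kerr–Newman can turn to Eq. (7.3).

Several ingredients are not ours. Gluing along a Killing horizon is well understood [11, 12], and a general form of the shockwave equation appears in Refs. [13, 8]. The scalar wave equation is known to separate on these backgrounds [14, 15]. Horizon operators built from the wave equation occur in the work of Aretakis [16] and in scalar pole-skipping [17]. Integrals over separation constants are classical for two variables and for nested systems such as spherical coordinates [18]. Our case needs more, because every separation constant enters every equation and the equations are not self-adjoint. We therefore prove the integral formula directly.

Sec. 2 describes the background. In Sec. 3 we shift the horizon, and in Sec. 4 we compute the operator. Sec. 5 separates it and Sec. 6 inverts it. Sec. 7 gives special cases and Sec. 8 discusses limitations. The appendix proves three estimates for the separated equation.

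## 2 The Kerr–(anti-)de Sitter black hole

### 2.1 Kerr–Schild form

Let $0\le a_0<\dots<a_n$ be the distinct rotation parameters. Group the $D-1$ spatial directions into blocks of dimensions $d_0,\dots,d_n$ that share a parameter. Nonrotating directions count as having $a_j=0$, and every rotating block has even dimension. This notation covers equal and vanishing spins along with generic ones.

Write a point of $S^{D-2}$ as $(\rho_0\omega_0,\dots,\rho_n\omega_n)$, with $\rho_j\ge0$, $\sum_j\rho_j^2=1$ and $\omega_j\in S^{d_j-1}$. Let $\Delta_j$ be the Laplacian of $S^{d_j-1}$. Let $J_j$ be the unit Killing field that rotates all planes of block $j$ together, with $J_j=0$ if $a_j=0$. When $d_j=1$ the sphere is two points with counting measure.

With cosmological constant $\Lambda=\tfrac12(D-1)(D-2)\lambda$, define

$$
e_j=a_j^2,\qquad \Xi_j=1+\lambda e_j,\qquad N=1-\lambda r^2,\qquad \Pi=\prod_j(r^2+e_j)^{d_j/2},
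$$
$$
\Gamma=\sum_j\frac{\rho_j^2}{r^2+e_j},\qquad R_j^2=\frac{(r^2+e_j)\rho_j^2}{\Xi_j},\qquad T=N\sum_j\frac{\rho_j^2}{\Xi_j}. \tag{2.1}
$$

The metric of Gibbons, Lü, Page and Pope [19, 20] is

$$
g^{-1}=\bar g^{-1}-\frac{M}{\Gamma\Pi}\,l\otimes l,\qquad l=\partial_r-K,\qquad K=\frac{\partial_t}{N}+\sum_j\frac{a_jJ_j}{r^2+e_j}, \tag{2.2}
$$

where $l$ is null for the constant-curvature metric

$$
\bar g=-T\,dt^2+\sum_j\left(dR_j^2+R_j^2\,d\omega_j^2\right)+\frac{\lambda}{T}\Big(\sum_jR_j\,dR_j\Big)^2. \tag{2.3}
$$

Here $M=2M_0$ is constant, and $\lambda=0$ gives Myers–Perry. In $D=4$ we also allow $M=2M_0-Q^2/r$, which gives Kerr–Newman–(anti-)de Sitter [14].

### 2.2 Horizon

The future horizon $\mathcal H$ lies at a root $r_+>0$ of $X(r)=N\Pi/r^2-M$. Its generator, angular velocities and surface gravity are

$$
\xi=NK=\partial_t+\sum_j\Omega_jJ_j,\qquad \Omega_j=\frac{Na_j}{r^2+e_j},\qquad \kappa=\frac{NX'}{2M}, \tag{2.4}
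$$

all evaluated at $r_+$. We assume throughout that

$$
\kappa>0,\qquad N(r_+)>0,\qquad \Xi_j>0. \tag{2.5}
$$

These conditions describe the usual nonextremal event horizons. We put no further bound on the spins.

On $\mathcal H$ the function $V=e^{\kappa t}$ is an affine parameter, with tangent $k=\xi/(\kappa V)$. We label each generator by the point $x\in S^{D-2}$ at which it meets $t=0$.

### 2.3 Elliptic coordinates

Let $A(z)=\prod_{j=0}^n(z-e_j)$. Introduce $\mathbf z=(z_1,\dots,z_n)$, with $z_i\in I_i=(e_{i-1},e_i)$, by

$$
\rho_j^2=\frac{\prod_i(e_j-z_i)}{A'(e_j)}. \tag{2.6}
$$

Partial fractions give $\Gamma=\prod_i(r^2+z_i)/\prod_j(r^2+e_j)$ and $T=N\prod_i(1+\lambda z_i)/\Xi$, where $\Xi=\prod_j\Xi_j$. We will also need

$$
\pi_i=\prod_{s\ne i}(z_i-z_s),\qquad \sigma_i=\operatorname{sign}\pi_i=(-1)^{n-i},\qquad W=\prod_{i<s}(z_s-z_i),\qquad W_i=\frac{W}{|\pi_i|}.
$$

Note that $W_i$ does not depend on $z_i$. In these coordinates $\bar g$ is diagonal [21]:

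$$
\bar g=-T\,dt^2+\frac{r^2\Gamma}{N}dr^2-\sum_i\frac{(r^2+z_i)\,\pi_i\,dz_i^2}{4(1+\lambda z_i)A(z_i)}+\sum_jR_j^2\,d\omega_j^2. \tag{2.7}
$$

Since $l$ is null, $\bar g(K,K)=-r^2\Gamma/N$. On the horizon this says

$$
T-\sum_j\Omega_j^2R_j^2=Nr^2\Gamma>0. \tag{2.8}
$$

The volume element of both $g$ and $\bar g$ is $r\Gamma\Pi\prod_j\Xi_j^{-d_j/2}\,dt\,dr\,d\Omega_{D-2}$, where $d\Omega_{D-2}$ is the round measure. On $\mathcal H$ we have $\xi_a=r^2\Gamma\,\partial_ar$, so the area element is $dA=(\Pi/r)\prod_j\Xi_j^{-d_j/2}d\Omega_{D-2}$.

Define

$$
w(z)=(r^2+z)\prod_j|z-e_j|^{d_j/2-1},\qquad p(z)=4(1+\lambda z)\prod_j|z-e_j|^{d_j/2}, \tag{2.9}
$$

and put $dw=\prod_iw(z_i)\,dz_i$ and $d\nu=W\,dw\prod_jd\omega_j$. Then $d\nu$ is a smooth positive measure on the sphere, with

$$
\frac{d\nu}{dA}=\frac1C\prod_i(r^2+z_i),\qquad C=\frac{\Pi}{2^nr}\prod_j\Xi_j^{-d_j/2}\,|A'(e_j)|^{(1-d_j)/2}. \tag{2.10}
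$$

### 2.4 Divided differences

For a function $\varphi$ of one variable and $n\ge1$, write $\varphi[\mathbf z]=\sum_i\varphi(z_i)/\pi_i$ for its divided difference. This vanishes for polynomials of degree at most $n-2$ and equals $1$ for monic polynomials of degree $n-1$. Partial fractions then give

$$
\frac{1}{e-z}[\mathbf z]=\frac1{\prod_i(e-z_i)},\qquad \frac{z^{n-1}}{1+\lambda z}[\mathbf z]=\frac1{\prod_i(1+\lambda z_i)}. \tag{2.11}
$$

## 3 Shifted horizon

### 3.1 Junction conditions

Cut the Kruskal extension along $\mathcal H$, and reattach the future side to the past side by

$$
V_{\rm future}=V_{\rm past}+f(x). \tag{3.1}
$$

This is the shift of Refs. [3, 5]. The metric $q_{AB}$ on cuts of $\mathcal H$ does not depend on $V$, so the induced metrics agree for every $f$.

We use the null-shell conditions of Barrabès and Israel [22], which are exact. Let $\partial_a=(k,\partial_A)$ be tangent to the shell. Let $k'$ be the null normal to the cuts with $k\cdot k'=-1$, and set $C_{ab}=-k'\cdot\nabla_b\partial_a$. The shell has pressure proportional to the jump $[C_{kk}]$ and current proportional to $[C_{kA}]$. Its surface density is

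$$
\mu=-\frac{[\theta]}{8\pi G_N},\qquad \theta=q^{AB}C_{AB}, \tag{3.2}
$$

where $\theta$ is the expansion of $k'$ and brackets mean future minus past.

On a Killing horizon $\nabla_Yk=\eta(Y)k$ for tangent vectors $Y$ and some 1-form $\eta$, so $C_{ka}=\eta(\partial_a)$. Affine parametrization gives $\eta(k)=0$. The flow of $\xi$ rescales $k$ by a constant, so it preserves $\eta$. Hence $\eta$ descends to the space of generators and is unchanged by Eq. (3.1). The pressure and current vanish, and the shell is null dust with stress tensor $\mu\,k^ak^b$ supported on $\mathcal H$.

In the charged case, $R_{ab}k^ak^b=0$ implies that the pullbacks of the Maxwell field and its dual annihilate $k$. They are closed, so they too descend to the space of generators. The shell therefore carries no charge or current, and Maxwell's equations hold across it.

### 3.2 From the expansion to the wave operator

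Given a function $u(x)$, choose a smooth $\phi$ near $\mathcal H$ with $\xi\phi=-\kappa\phi$ and $\phi|_{\mathcal H}=u/V$. Define

$$
\mathcal Du=V\,\Box\phi\,\big|_{\mathcal H}. \tag{3.3}
$$

The right side is invariant under $\xi$, so it is a function of $x$.

It is also independent of the choice of $\phi$. Two choices differ by $\xi^2\psi$, where $\xi^2=g(\xi,\xi)$ and $\xi\psi=-\kappa\psi$. On $\mathcal H$ we have $\nabla\xi^2=-2\kappa\xi$ and $\Box\xi^2=2\nabla_a\xi_b\nabla^a\xi^b-2R_{ab}\xi^a\xi^b=-4\kappa^2$. Therefore

$$
\Box(\xi^2\psi)=-4\kappa^2\psi-4\kappa\,\xi\psi=0 .
$$

Now take $u>0$ and extend $u/V$ by solving $(\nabla\phi)^2=0$. Since $k\phi=-u/V^2\ne0$, this fixes the transverse derivative and the characteristics leave $\mathcal H$. The local solution is unique, so it inherits $\xi\phi=-\kappa\phi$.

The level set $\phi=1$ is the transverse null hypersurface through the cut $V=u(x)$. Its affine generator $\nabla\phi$ has expansion $\Box\phi$. On the cut $k\cdot\nabla\phi=-1/u$, so $k'=u\nabla\phi$. The expansion of the cut is therefore

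$$
\theta=u\,\Box\phi\,\big|_{V=u}=\mathcal Du . \tag{3.4}
$$

The Kruskal extension is analytic, so $\theta$ is analytic in the 2-jet of $u$. Eq. (3.4) thus holds for $u$ of either sign.

The shift identifies the cuts $V=V_0$ and $V=V_0+f$, and $\mathcal D$ is linear. The full nonlinear Einstein equation therefore reduces to

$$
-\mathcal Df=8\pi G_N\,\mu . \tag{3.5}
$$

A particle of momentum $Pk^a$ on the generator $x'$ has $\mu\,dA=P\,\delta_{x'}$.

## 4 The shockwave operator

### 4.1 Wave operator

Eqs. (2.2) and (2.7), together with the volume element, give

$$
\Box=\mathcal L+\sum_j\frac{\Delta_j}{R_j^2}-\frac{\partial_t^2}{T}+\frac{1}{r\Gamma\Pi}\Big[\partial_r\,r(X+M)\,\partial_r-(\partial_r-K)\,rM\,(\partial_r-K)\Big], \tag{4.1}
$$

where

$$
\mathcal L=\sum_i\frac{1}{|\pi_i|\,w(z_i)}\,\partial_{z_i}\,p(z_i)\,\partial_{z_i}.
$$

Expanding the square bracket gives

$$
\partial_r\,rX\,\partial_r+2rMK\partial_r+(rMK)'-rMK^2 , \tag{4.2}
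$$

where a prime denotes $\partial_r$ acting on coefficients.

### 4.2 Restriction to the horizon

From here on $r=r_+$. On $\phi$ and on $\partial_r\phi$ we may substitute $\partial_t=-\kappa-\sum_j\Omega_jJ_j$. Using $N+\lambda(r^2+e_j)=\Xi_j$, this gives

$$
K=-\frac{\kappa}{N},\qquad K'=-\frac{2r}{N^2}\Big(\lambda\kappa+\sum_j\frac{\Xi_j\Omega_jJ_j}{r^2+e_j}\Big).
$$

The coefficient of $\partial_r$ in Eq. (4.2) is $r(X'+2MK)$, which vanishes by Eq. (2.4). In the remaining terms we use $M/\Pi=N/r^2$ and obtain

$$
\boxed{\;\mathcal D=\mathcal L+\sum_j\frac{\Delta_j}{R_j^2}-\frac1T\Big(\kappa+\sum_j\Omega_jJ_j\Big)^2-\frac{1}{r^2N\Gamma}\Big(\kappa B+2r\sum_j\frac{\Xi_j\Omega_jJ_j}{r^2+e_j}\Big).\;} \tag{4.3}
$$

The constant is $B=\kappa+(1+\lambda r^2)/r+NM'/M$. Inserting $\kappa$ from Eq. (2.4) turns it into

$$
B=r\Big(\lambda+\frac N2\sum_j\frac{d_j}{r^2+e_j}\Big)+\frac{NM'}{2M}. \tag{4.4}
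$$

### 4.3 Sign of the mass term

We claim that $B>0$. We have $M>0$ and $M'\ge0$, so the claim is immediate for $\lambda\ge0$. For $\lambda<0$, the identity $N/(r^2+e_j)+\lambda=\Xi_j/(r^2+e_j)$ gives $N/(r^2+e_j)>|\lambda|$. Since $\sum_jd_j=D-1>2$, the claim follows. Hence

$$
-\mathcal D1=\frac{\kappa^2}{T}+\frac{\kappa B}{r^2N\Gamma}>0 . \tag{4.5}
$$

By Eq. (3.3), $\mathcal D$ has smooth real coefficients on $S^{D-2}$ and principal part $q^{AB}\partial_A\partial_B$. By Eq. (4.5) and the maximum principle it is injective. Its index is zero, so it is invertible on smooth functions.

Let $G(x,x')$ be the kernel of $(-\mathcal D)^{-1}$ with respect to $d\nu$. It is smooth off the diagonal, and it is positive there by the strong maximum principle. It remains to compute it.

## 5 Separation of variables

### 5.1 Harmonics

Choose an orthonormal basis of products $Y=\prod_jY_j(\omega_j)$ of spherical harmonics, with

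$$
\Delta_jY=-L_jY,\qquad L_j=\ell_j(\ell_j+d_j-2),\qquad J_jY=im_jY .
$$

Then $m_j^2\le L_j$. When $d_j=1$, the label $\ell_j\in\{0,1\}$ is the parity.

Projection onto one $Y$ is a weighted average over rotations, so it preserves smoothness. It commutes with $\mathcal D$ by Eq. (4.3). Therefore

$$
G(x,x')=\sum_YY(\omega)\,\overline{Y(\omega')}\;G_Y(\mathbf z,\mathbf z'). \tag{5.1}
$$

For $\mathbf z\ne\mathbf z'$ the left side is smooth in $\omega$ and $\omega'$, so the sum converges absolutely.

A smooth function on the sphere of the form $Y\psi(\mathbf z)$ has $\psi$ equal to $\prod_j\rho_j^{\ell_j}$ times a smooth function of the $\rho_j^2$. By Eq. (2.6), $\psi$ then lies in the space

$$
\mathcal S=\prod_{i,j}|z_i-e_j|^{\ell_j/2}\cdot C^\infty(\bar I_1\times\dots\times\bar I_n).
$$

On such functions $-\mathcal D$ acts as $\mathcal A=-\mathcal L+\mathcal U$, where

$$
\mathcal U=\sum_j\frac{L_j}{R_j^2}+\frac{\gamma^2}{T}+\frac{\beta}{r^2N\Gamma},\qquad
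\gamma=\kappa+i\sum_j\Omega_jm_j,\qquad \beta=\kappa B+2ir\sum_j\frac{\Xi_j\Omega_jm_j}{r^2+e_j}. \tag{5.2}
$$

The function $G_Y$ is the kernel of $\mathcal A^{-1}$ with respect to $W\,dw$.

By Cauchy–Schwarz and Eq. (2.8), $(\sum_j\Omega_jm_j)^2\le T\sum_jL_j/R_j^2$. Thus $\operatorname{Re}\mathcal U\ge-\mathcal D1>0$.

If $n=0$ there are no $z_i$ and $G_Y=1/\mathcal U$. This homogeneous case includes the equal-spin black holes of Ref. [9]. From now on $n\ge1$.

### 5.2 A single ordinary differential equation

Eq. (2.11) shows that $\mathcal U=h[\mathbf z]$, where

$$
h(z)=\sum_j\frac{L_j\,\Xi_jA'(e_j)}{(r^2+e_j)(e_j-z)}+\frac{\gamma^2\,\Xi\,z^{n-1}}{N(1+\lambda z)}+\frac{\beta\,A(-r^2)}{r^2N\,(r^2+z)}. \tag{5.3}
$$

Let $c(z)$ be any complex polynomial of degree at most $n-2$, with $c=0$ if $n=1$. Its coefficients are the separation constants. Since $c[\mathbf z]=0$,

$$
W\mathcal A=\sum_iW_i\,H_i(c),\qquad H_i(c)=-\frac1w\,\partial_z\,p\,\partial_z+\sigma_i(h-c)\quad\text{on }I_i . \tag{5.4}
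$$

On $I_i$ we have $|A|=-\sigma_iA$. So $H_i(c)y=0$ is the same equation on every interval:

$$
\boxed{\;-4(1+\lambda z)A(z)\Big[y''+\Big(\sum_j\frac{d_j/2}{z-e_j}+\frac{\lambda}{1+\lambda z}\Big)y'\Big]=(r^2+z)\,\big(h(z)-c(z)\big)\,y .\;} \tag{5.5}
$$

Its only singular points are $e_0,\dots,e_n$, $-1/\lambda$ and $\infty$. The exponents at $e_j$ are $\ell_j/2$ and $-(\ell_j+d_j-2)/2$.

Let $y_i^-$ and $y_i^+$ be the Frobenius solutions on $I_i$ with exponent $\ell_j/2$ at the left and right endpoint, respectively. With leading coefficient $1$, they are entire in $c$. The Green's function of $H_i(c)$ with respect to $w\,dz$ is

$$
g_i(z,z';c)=\frac{y_i^-(z_<)\;y_i^+(z_>)}{p\,\big(y_i^+\,\partial_zy_i^--y_i^-\,\partial_zy_i^+\big)}, \tag{5.6}
$$

where $z_<$ and $z_>$ are the smaller and larger of $z,z'$. The denominator is constant.

### 5.3 Choice of contour

We need a real polynomial $c_0$ for which all $n$ operators $H_i(c_0)$ have positive real part. Let $E(z)=\prod_{j=1}^{n-1}(z-e_j)$, which has sign $\sigma_i$ on $I_i$.

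The function $\operatorname{Re}\mathcal U$ is positive on the closed box $\prod_i\bar I_i$. It tends to $+\infty$ whenever some $z_i$ approaches a pole of $h$. It therefore has a minimum $\mathcal U_*>0$ at a point $\mathbf z^*$ whose coordinates avoid those poles.

Put $\varphi=\operatorname{Re}h-\mathcal U_*E$. **Define $c_0$ to be the polynomial that interpolates $\varphi$ at $z_1^*,\dots,z_n^*$**, using Hermite interpolation if two nodes coincide.

Because $\varphi[\mathbf z^*]=0$, the degree of $c_0$ is at most $n-2$. So $c_0$ is also the interpolant at any $n-1$ of the nodes. For $z\in I_i$, Newton's remainder formula gives

$$
\varphi(z)-c_0(z)=\Big(\operatorname{Re}\mathcal U(z_1^*,\dots,z,\dots,z_n^*)-\mathcal U_*\Big)\prod_{s\ne i}(z-z_s^*),
$$

with $z$ in the $i$th slot. The first factor is nonnegative and the product has sign $\sigma_i$. Thus $c=c_0$ satisfies

$$
\sigma_i\operatorname{Re}(h-c)\ge\mathcal U_*|E|\quad\text{on }I_i \tag{5.7}
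$$

for every $i$.

The appendix proves three facts for any $c$ that obeys Eq. (5.7) on a given interval $I_i$. The constants do not depend on $c$.

- **(a)** The denominator of Eq. (5.6) is nonzero, and $g_i$ is bounded on compact subsets of $I_i\times I_i$.
- **(b)** The operator $g_i(c)$ inverts $H_i(c)$ on $C_c^\infty(I_i)$, and $\|g_i(c)F\|\le\|F\|/\delta$ in $L^2(w\,dz)$ for some $\delta>0$.
- **(c)** For real polynomials $b$, we have $|g_i(z,z';c_0-ib)|\le C_1e^{-C_2|b|^{1/2}}$ with $C_2>0$, locally uniformly in $z\ne z'$.

Here $|b|$ is the Euclidean norm of the coefficients of $b$.

## 6 Green's function

For $n=1$, Eq. (5.4) already gives $G_Y=g_1(z,z';0)$. We now take $n\ge2$.

### 6.1 A regulated integral

Write $b(z)=\sum_{q=0}^{n-2}b_qz^q$ and $db=\prod_qdb_q/2\pi$. For $\varepsilon>0$, set

$$
G_\varepsilon(\mathbf z,\mathbf z')=\int_{\mathbb R^{n-1}}db\;e^{-\varepsilon^2b\cdot b/2}\prod_ig_i(z_i,z_i';c_0-ib). \tag{6.1}
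$$

Take $F=\prod_iF_i(z_i)$ with $F_i\in C_c^\infty(I_i)$, and let $u_\varepsilon=\int G_\varepsilon F\,dw'$. Take any $\psi\in\mathcal S$.

Inside the $b$ integral, apply Eq. (5.4) with $c=c_0-ib$, and integrate the $i$th term by parts in $z_i$. There are no boundary terms, as the appendix shows. The operator $H_i$ removes the factor $g_i$, leaving

$$
\int u_\varepsilon\,(\mathcal A\psi)\,W\,dw=\sum_i\int\psi\,W_i\,F_i\,v_{i,\varepsilon}\,dw,\qquad
v_{i,\varepsilon}=\int db\,e^{-\varepsilon^2b\cdot b/2}\prod_{s\ne i}g_s(c_0-ib)F_s . \tag{6.2}
$$

We will show that the right side tends to $\int\psi F\,dw$.

### 6.2 Removing the regulator

For each $i$ there is a polynomial $E_i$ of degree at most $n-2$ that has sign $\sigma_s$ on every $I_s$ with $s\ne i$:

$$
E_1=\frac{E}{z-e_1},\qquad E_n=\frac{E}{e_{n-1}-z},\qquad E_i=\frac{E}{(z-e_{i-1})(z-e_i)}\quad(1<i<n).
$$

In $v_{i,\varepsilon}$, rescale $b\to b/\varepsilon$ and then move the contour to $b-iE_i$. The move only increases the left side of Eq. (5.7) on the intervals $I_s$ with $s\neq i$. By (a), the factors $g_sF_s$ stay holomorphic and bounded, so the move is allowed.

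The Jacobian supplies one factor of $1/\varepsilon$ for each of the $n-1$ Green's functions. Writing $H_s=H_s(c_0)$, we get

$$
v_{i,\varepsilon}=\int db\;e^{-(b-iE_i)\cdot(b-iE_i)/2}\prod_{s\ne i}(\varepsilon H_s+Z_s)^{-1}F_s,\qquad Z_s=\big(|E_i|+i\sigma_sb\big)(z_s).
$$

On the support of $F_s$, $\operatorname{Re}Z_s$ is bounded away from zero. So $F^{(0)}=F_s/Z_s$ and $F^{(1)}=(H_sF^{(0)})/Z_s$ lie in $C_c^\infty(I_s)$, with derivatives bounded polynomially in $b$. Direct substitution gives

$$
(\varepsilon H_s+Z_s)^{-1}F_s=F^{(0)}-\varepsilon F^{(1)}+\varepsilon^2(\varepsilon H_s+Z_s)^{-1}H_sF^{(1)} .
$$

By (b), the last inverse has norm at most $1/(\varepsilon\delta)$. The left side is therefore $F_s/Z_s+O(\varepsilon)$ in $L^2$, with a constant polynomial in $b$. The Gaussian controls the error, and

$$
v_{i,\varepsilon}\longrightarrow\Big(\prod_{s\ne i}F_s\Big)\int db\;e^{-(b-iE_i)\cdot(b-iE_i)/2}\prod_{s\ne i}\frac1{Z_s}\qquad\text{in }L^2 . \tag{6.3}
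$$

To evaluate the limit, write $1/Z_s=\int_0^\infty e^{-t_sZ_s}dt_s$ and introduce the vectors

$$
\mathbf v_s=\sigma_s\,(1,z_s,\dots,z_s^{n-2})\in\mathbb R^{n-1}.
$$

The $b$ integral is now Gaussian. It equals the normalized density

$$
\mathcal G(\tau)=(2\pi)^{-(n-1)/2}e^{-|\tau|^2/2}\qquad\text{at}\qquad\tau=\sum_{s\ne i}t_s\mathbf v_s .
$$

The Jacobian of the map $t\mapsto\tau$ is the Vandermonde determinant $W_i$. Hence $W_i$ times the integral in Eq. (6.3) is the integral of $\mathcal G$ over the cone spanned by $\{\mathbf v_s\}_{s\ne i}$.

These $n$ cones tile $\mathbb R^{n-1}$. Indeed, any $n-1$ of the vectors are independent, and Sec. 2.4 gives the relation $\sum_s\mathbf v_s/|\pi_s|=0$, whose coefficients are all positive. Every $\tau$ therefore has exactly one expansion $\sum_st_s\mathbf v_s$ with $\min_st_s=0$.

The $n$ Gaussian integrals thus add up to $1$, and

$$
\lim_{\varepsilon\to0}\int u_\varepsilon\,(\mathcal A\psi)\,W\,dw=\int\psi F\,dw . \tag{6.4}
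$$

Now choose $\psi=\mathcal A^{-1}\tilde F$, where $\tilde F$ is another product of test functions. By Secs. 4.3 and 5.1, $\psi$ exists and lies in $\mathcal S$. Since $G_\varepsilon$ is symmetric, Eq. (6.4) says that $G_\varepsilon\to G_Y$ when tested against $F(\mathbf z)\,\tilde F(\mathbf z')W(\mathbf z')$.

If $\mathbf z\ne\mathbf z'$, at least one factor in Eq. (6.1) obeys (c), and the others obey (a). The integral then converges absolutely and locally uniformly at $\varepsilon=0$. By dominated convergence it equals $G_Y$ there.

### 6.3 Final result

Combining Eqs. (2.10), (3.5) and (5.1) gives the solution.

**Theorem.** *Consider any black hole of Sec. 2.1 that satisfies Eq. (2.5). For every smooth density $\mu$ there is exactly one smooth shift $f$ for which Eq. (3.1) produces null dust of that density. It is $f=8\pi G_N\int G\,\mu\,d\nu$, and the glued spacetime solves the Einstein (or Einstein–Maxwell) equations exactly.*

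*For a particle of momentum $Pk^a$, $P>0$, on the generator $x'$, the shift is smooth and positive away from $x'$. For $n\ge1$ it is*

$$
\boxed{\;f(x)=\frac{8\pi G_NP}{C}\prod_{i=1}^n(r_+^2+z_i')\;\sum_YY(\omega)\overline{Y(\omega')}\int_{\mathbb R^{n-1}}\frac{d^{\,n-1}b}{(2\pi)^{n-1}}\;\prod_{i=1}^ng_i\big(z_i,z_i';\,c_0-ib\big).\;} \tag{6.5}
$$

*Here $C$ is given by Eq. (2.10), $g_i$ by Eq. (5.6), and $c_0$ by Sec. 5.3 for each $Y$. For $n=1$ there is no integral and $c=0$. For distinct points $\mathbf z,\mathbf z'$ of the open box, each integral converges absolutely and so does the sum. Continuity determines $f$ at all other $x\ne x'$. For $n=0$ the integral is replaced by $1/\mathcal U$, and the sum converges as a distribution.*

## 7 Special cases

### 7.1 Two distinct rotation parameters

The case $n=1$ contains:

- all rotating holes in $D=4$;
- the general two-spin hole in $D=5$;
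- the singly spinning hole in every dimension;
- the equal-spin hole in every even dimension.

For $\lambda\ne0$, Eq. (5.5) then has the four regular singular points $e_0,e_1,-1/\lambda,\infty$ and reduces to Heun's equation. For $\lambda=0$ it is a confluent Heun equation. Each harmonic of the shockwave is a product of two such functions divided by their Wronskian.

### 7.2 Four dimensions

Take $(d_0,d_1)=(1,2)$, $(a_0,a_1)=(0,a)$ and $z=a^2\zeta^2$, with $\zeta=\cos\theta$. Write $J_1=\partial_\chi$, where $\chi$ is the corotating azimuth. Put

$$
\Sigma=r_+^2+a^2\zeta^2,\qquad \Delta_\zeta=1+\lambda a^2\zeta^2,\qquad K_0=\frac{1+\lambda a^2}{r_+^2+a^2}.
$$

Eqs. (2.4) and (4.4) give $B+\kappa=2r_+N/(r_+^2+a^2)$, and Eq. (4.3) becomes

$$
\Sigma\,\mathcal D=\partial_\zeta\,\Delta_\zeta(1-\zeta^2)\,\partial_\zeta+\frac{\big(K_0\Sigma\,\partial_\chi-\kappa a(1-\zeta^2)\big)^2}{\Delta_\zeta(1-\zeta^2)}-2r_+\big(\kappa+aK_0\,\partial_\chi\big). \tag{7.1}
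$$

The charge enters only through $r_+$ and $\kappa$. For $Q=0$ and $\lambda<0$ this agrees term by term with the operator in Eq. (3.12) of Ref. [7], which was derived directly from the Einstein equation.

For $\lambda=0$ it is the Geroch–Held–Penrose operator of Ref. [5], written out in the horizon frame used there. The later rewriting of that operator in terms of a two-dimensional Laplacian differs in some signs from Eq. (7.1) and from Ref. [7]. Our derivation does not use either form.

For Kerr–Newman, set $\lambda=0$, $\partial_\chi=im$ and $\gamma_m=\kappa+im\Omega_1$. The homogeneous equation is the spheroidal wave equation,

$$
\frac{d}{d\zeta}(1-\zeta^2)\frac{dS_m}{d\zeta}+\Big[a^2\gamma_m^2(1-\zeta^2)-\frac{m^2}{1-\zeta^2}-2(r_++iam)\gamma_m\Big]S_m=0 . \tag{7.2}
$$

Let $S_m$ be the solution that behaves as $(1-\zeta)^{|m|/2}$ at $\zeta=1$. Then $S_m(-\zeta)$ is regular at $\zeta=-1$. A particle at $(\zeta',\chi')$ produces

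$$
\boxed{\;f=4G_NP\;\frac{r_+^2+a^2\zeta'^2}{r_+^2+a^2}\sum_{m\in\mathbb Z}e^{im(\chi-\chi')}\;\frac{S_m(\zeta_>)\,S_m(-\zeta_<)}{-2\,S_m(0)\,S_m'(0)} .\;} \tag{7.3}
$$

No denominator vanishes, since a zero would give a smooth odd or even element of the kernel of $\mathcal D$. For a particle at the pole only $m=0$ contributes, and the profile is a single spheroidal function.

### 7.3 Nonrotating limit

At $a=0$, Eq. (7.2) is Legendre's equation with degree $\nu$ given by $\nu(\nu+1)=-2r_+\kappa$. For a particle at the pole, Eq. (7.3) gives

$$
f=-\frac{2\pi G_NP}{\sin\pi\nu}\,P_\nu(-\cos\theta).
$$

This solves the equation of Refs. [3, 4]. Near the particle it behaves as $-4G_NP\ln\theta$, as the normalization of the source requires.

## 8 Discussion

We have extended the shockwave of Ref. [5] to the general Kerr–(anti-)de Sitter black hole and solved for its profile, with no expansion in the spins or in the size of the hole. Two facts made this possible. Eq. (3.4) holds on any nondegenerate Killing horizon, and it carries the separability of the wave equation over to the shockwave. The positivity of $\operatorname{Re}\mathcal U$ then provides a contour on which all the separated equations can be inverted together. We never need completeness of eigenfunctions for the non-self-adjoint separated problem.

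The method also applies to a related operator. By Eq. (3.4), $-\mathcal D$ is the stability operator of the bifurcation surface in the direction $k$, in the sense of Ref. [23]. Its spectrum on Kerr has been studied for slow rotation [24]. Replacing $h$ by $h+\varsigma E$ adds $\varsigma$ to $\mathcal U$. Our proof therefore gives the resolvent for $\operatorname{Re}\varsigma\ge0$ at any nonextremal spin.

The result has three limitations. We assumed $\kappa>0$, and Eq. (4.5) shows that $\mathcal D$ acquires a kernel as $\kappa\to0$. Charge is included only in four dimensions. Finally, as in the original construction [3], the point particle is the limit of smooth shells, and its profile is singular on one generator.

## Appendix: One-dimensional estimates

Fix an interval $I=I_i$ and write $H=-w^{-1}\partial_zp\,\partial_z+\mathsf v$, with $\operatorname{Re}\mathsf v\ge\mathcal U_*|E|$. Call a function *regular* at an endpoint $e_j$ if it is $|z-e_j|^{\ell_j/2}$ times a smooth function.

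For two regular functions, $p\,u'\tilde u$ is $O(|z-e_j|^{d_j/2+\ell_j-1})$ if $\ell_j\ge1$, and $O(|z-e_j|^{d_j/2})$ if $\ell_j=0$. It vanishes at the endpoint in both cases, so integration by parts produces no boundary term there.

### A.1 Proof of (a)

For $y=y_i^-$, multiply $Hy=0$ by $w\bar y$ and integrate from the left endpoint:

$$
\operatorname{Re}\big(p\,y'\bar y\big)(z)=\int_{e_{i-1}}^z\big(p|y'|^2+w\operatorname{Re}\mathsf v\,|y|^2\big)>0 . \tag{A.1}
$$

So $y$ has no zero in $I$, and $|y|$ is increasing.

Apply the one-dimensional Sobolev inequality on a short interval ending at $z$. It shows that the right side is at least $\delta_1|y(z)|^2$, where $\delta_1>0$ is locally uniform in $z$ and independent of $c$. The same argument from the right shows that $|y_i^+|$ is decreasing and obeys the corresponding bound. Therefore

$$
\operatorname{Re}\Big(\frac{p\,\partial_zy_i^-}{y_i^-}-\frac{p\,\partial_zy_i^+}{y_i^+}\Big)\ge2\delta_1 .
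$$

The quantity in parentheses is $1/g_i(z,z)$, so the Wronskian is nonzero. For $z\le z'$,

$$
|g_i(z,z')|=|g_i(z',z')|\,\Big|\frac{y_i^-(z)}{y_i^-(z')}\Big|\le\frac1{2\delta_1}\,\Big|\frac{y_i^-(z)}{y_i^-(z')}\Big|\le\frac1{2\delta_1}. \tag{A.2}
$$

### A.2 Proof of (b)

For $F\in C_c^\infty(I)$, the function $u=g_iF$ solves $Hu=F$ and is regular at both ends. For any function $u$ regular at both ends,

$$
\operatorname{Re}\int\bar u\,(Hu)\,w\ge\int\big(p|u'|^2+\mathcal U_*|E|\,|u|^2w\big)\ge\delta\int|u|^2w .
$$

The last step is Poincaré's inequality. Near an endpoint, the substitution $\varrho=|z-e_j|^{1/2}$ makes $\int p|u'|^2$ and $\int|u|^2w$ comparable to the radial Dirichlet and $L^2$ integrals on a ball in $\mathbb R^{d_j}$. In the middle of $I$, $|E|$ is bounded below.

This proves both the uniqueness of the regular solution and the bound $\|u\|\le\|F\|/\delta$.

### A.3 Proof of (c)

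Fix $z<z'$. All norms on polynomials of bounded degree are equivalent. Hence $(z,z')$ contains a subinterval, of length independent of $b$, on which $b(\cdot)$ has one sign and modulus at least a constant times $|b|$. Since $\operatorname{Im}h$ is bounded on $I$, the same is true of $\operatorname{Im}\mathsf v$ when $|b|$ is large.

Let $\vartheta$ be a tent function of height $1$ supported on $[z_0-\varrho,z_0+\varrho]$ inside that subinterval. For $y=y_i^-$, multiply $Hy=0$ by $w\vartheta^2\bar y$ and integrate:

$$
\int\vartheta^2\big(p|y'|^2+w\,\mathsf v\,|y|^2\big)=-2\int\vartheta\vartheta'\,p\,y'\bar y .
$$

The real part and Cauchy–Schwarz give $\int\vartheta^2p|y'|^2\le4\int\vartheta'^2p|y|^2$. The imaginary part then gives

$$
|b|\int\vartheta^2|y|^2\le C_3\int\vartheta'^2|y|^2 .
$$

Because $|y|$ is increasing, it follows that

$$
|y(z_0+\varrho)|^2\ge C_4\,|b|\,\varrho^2\,|y(z_0-\varrho)|^2,\qquad C_4>0 .
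$$

Choose $\varrho=2(C_4|b|)^{-1/2}$. Then $|y|$ at least doubles across each interval of length $2\varrho$. The number of such intervals that fit in the subinterval is proportional to $|b|^{1/2}$. Inserting this into Eq. (A.2) proves (c).
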